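\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\B{{\mathcal B}}
\def\w{\wedge}
\def\z{\zeta}
\def\dbar{\bar\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[Division formulas without residue currents]
{Polynomial division formulas without residue currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the explicit division theorems of Andersson and
G\"otmark: their version of Hickel's global Brian\c con-Skoda theorem, their
extension of Max Noether's theorem, and the analogues for matrices. The proof
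uses neither resolution of singularities nor residue theory. The solutions are
absolutely convergent integrals, and the degree bounds are slightly improved.
\end{abstract}

\maketitle

\section{Introduction}

Consider nonzero polynomials $F_1,\ldots,F_m$ in $\C^n$, numbered so that their
degrees satisfy $d_1\ge\cdots\ge d_m$, and the equation
\begin{equation}\label{problem}
F_1Q_1+\cdots+F_mQ_m=\Phi .
\end{equation}
The degrees of the $Q_j$ may have to be doubly exponential in $n$, \cite{MM}.
Much better bounds hold in the Nullstellensatz, \cite{Ko}, under a
Brian\c con-Skoda condition on $\Phi$, \cite{EL}, \cite{Hi}, and for complete
intersections. Andersson and G\"otmark, \cite{AG}, building on \cite{A2}, showed
that such bounds are attained by an integral formula on $\P^n$. The remainder in
their formula is a residue current. To construct it and to prove that it vanishes
they use Hironaka's theorem, the calculus of pseudomeromorphic currents, and the
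duality theorem for Coleff-Herrera products. The later extensions to singular
varieties, \cite{AW2}, \cite{AW3}, \cite{AN}, also rest on residue theory.

Here we obtain the theorems of \cite{AG} from the Cauchy formula in a ball,
Stokes' theorem, and one change of variables. Let $f_j$ and $\phi$ be the
homogenizations of $F_j$ and $\Phi$, and put $\psi=z_0^{\rho-\deg\Phi}\phi$ for an
integer $\rho\ge\deg\Phi$. If $q_j$ are forms of degrees $\rho-d_j$ with
$\sum f_jq_j=\psi$, then $Q_j=q_j(1,\cdot)$ solve \eqref{problem} and
$\deg F_jQ_j\le\rho$. Our solution is
\begin{equation}\label{solution}
q_j(z)=\int_K\psi\, g\w\sum_{k\ge0}
\big(\sigma_j+(k+1)\beta\w\dbar\sigma_j\big)\w(\dbar\beta)^k .
\end{equation}
Here $K$ is a compact subset of $\C^{n+1}$, $g$ is a product of Cauchy kernels,
$\sum f_j\sigma_j=1$, and $\beta=\sum\sigma_jh_j$, where $h_j$ are Hefer forms of
the $f_j$.

To state the bounds, let $Z\subset\P^n$ be the zero set of $f=(f_1,\ldots,f_m)$,
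let $H=\{z_0=0\}$, and let $W$ be the closure of $Z\setminus H$. Let
$\pi\colon X\to\P^n$ be the normalized blowup along the ideal sheaf of $f$, and let
$Y$ run through the components of the divisor defined by $\pi^*f$. We set
$$
\nu_\infty=\max_{\pi(Y)\subset H}\frac{\ord_Yf}{\ord_Yz_0},\qquad
\nu'_\infty=\max_{\pi(Y)\subset H,\ \pi(Y)\not\subset W}\frac{\ord_Yf}{\ord_Yz_0},
$$
an empty maximum being $0$. The first number is Hickel's invariant, and
$\nu_\infty'\le\nu_\infty$. The sign $\lesssim$ denotes an inequality that holds
locally, up to a constant.

\begin{thm}\label{thmA}
Let $\mu=\min(m,n)$ and suppose that $|\Phi|\lesssim|F|^\mu$ in $\C^n$. Let
$\rho\ge\deg\Phi+\mu\nu_\infty$, and if $m>n$ let also
$\rho\ge d_1+\cdots+d_{n+1}-n$. Then \eqref{problem} has a solution with
$\deg F_jQ_j\le\rho$, given by absolutely convergent integrals \eqref{solution}.
\end{thm}

\begin{thm}\label{thmB}
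Suppose that $m\le n$, that $\{F=0\}$ has codimension at least $m$ in $\C^n$, and
that $\Phi\in(F_1,\ldots,F_m)$. Then the same conclusion holds for
$\rho\ge\deg\Phi+m\nu'_\infty$.
\end{thm}

These are Theorems~1.2 and~1.3 of \cite{AG}; the existence part of the first is a
variant of a theorem in \cite{Hi}. There are two small gains. The formula in
\cite{AG} requires $\rho\ge d_1+\cdots+d_m-n$ when $m\le n$, and ours does not.
Moreover, $\nu_\infty'$ replaces $\nu_\infty$ in Theorem~\ref{thmB}.

\begin{remark}
If $m>n$, the codimension hypothesis says that $F$ has no zeros in $\C^n$, so
Theorem~\ref{thmA} applies to every $\Phi$. The second condition on $\rho$ cannot
be dropped then, as $F=(z_1,\ldots,z_n,1-z_1)$ and $\Phi=1$ show.
\end{remark}

Next let $F$ be a generically surjective $r\times m$ matrix of polynomials whose
columns $F_j$ have degrees at most $d_j$, and let $\Phi$ be a column of
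polynomials. We write $\det F$ for the tuple of $r\times r$ minors, and define
$Z,W,\nu_\infty,\nu'_\infty$ from $\det f$. As in \cite{A3} we put
$\|\Phi\|^2=\langle\adj(FF^*)\Phi,\Phi\rangle$. The following is Theorem~1.4 of
\cite{AG}, with the same two gains.

\begin{thm}\label{thmC}
Let $N=m-r+1$ and $\mu=\min(N,n)$. If $N>n$, assume that
$\rho\ge d_1+\cdots+d_{n+r}-n$. Suppose that either

\smallskip\noindent
(i) $\|\Phi\|\lesssim|\det F|^\mu$ in $\C^n$ and $\rho\ge\deg\Phi+\mu\nu_\infty$, or

\smallskip\noindent
(ii) $\{\det F=0\}$ has codimension at least $N$ in $\C^n$, $\Phi$ belongs to the
module generated by the $F_j$, and $\rho\ge\deg\Phi+\mu\nu'_\infty$.

\smallskip\noindent
Then \eqref{problem} has a solution with $\deg F_jQ_j\le\rho$, given by an
absolutely convergent integral \eqref{q}.
\end{thm}

The simplification comes from working in $\C^{n+1}$ rather than on $\P^n$, which
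leaves us free to choose the set $K$. In Theorem~\ref{thmB} we take it disjoint
from the cone over $W$, so that the singularities which call for residue theory are
never met. The remaining singularities are integrable, and the remainder term is
the integral of an exact form. The price is a generic choice of coordinates in
Theorem~\ref{thmB}, and of $n$ combinations of the $f_j$ when $m>n$. The choice-free
formula of \cite{AG} is recovered in Section~\ref{exsec}.

Several ingredients are borrowed, and we reprove them. Division by integral formulas
goes back to Berndtsson, \cite{Be}; we use Andersson's formalism of weights and
Hefer morphisms, \cite{A1}, \cite{A4}. The idea of replacing Hironaka's theorem by an
integrability lemma and a reduction of the ideal is taken from Sznajdman's proof,
\cite{Sz}, of the local Brian\c con-Skoda theorem. Studying a complete intersection
along the fibres of a generic projection is classical, cf.\ \cite{CH}, \cite{DS}.

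Theorems~\ref{thmA} and~\ref{thmB} are proved in
Sections~\ref{setup}--\ref{formula}, and Theorem~\ref{thmC} in
Section~\ref{matrices}.

\section{The basic setup}\label{setup}

We use coordinates $\z$ in $\C^{n+1}$, and denote a subvariety of $\P^n$ and the
cone over it by the same letter. Fix a smooth function $\chi$ that is $1$ on $[0,1]$
and $0$ on $[2,\infty)$. Let
$$
0\to E_N\stackrel{f}{\longrightarrow}\cdots\stackrel{f}{\longrightarrow}
E_1\stackrel{f}{\longrightarrow}E_0
$$
be a graded complex of trivial bundles over $\C^{n+1}$. That is, each basis vector
$e$ has an integer degree, equal to $0$ in $E_0$, and the maps are polynomial
matrices that preserve degrees. For a differential form $\xi$ we put
$f(\xi\otimes e)=(-1)^{\deg\xi}\xi\otimes fe$, and we let $\nabla_f=f-\dbar$. A form
with values in $E=\oplus E_k$ is called \emph{$\rho$-homogeneous} if it is
multiplied by $\lambda^\rho$ under the substitutions $\z\mapsto\lambda\z$,
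$e\mapsto\lambda^{\deg e}e$, where $|\lambda|=1$.

For $1\le p\le n+1$ we write $\z=(y,x)$, with $y=(\z_0,\ldots,\z_{n-p})$ and
$x\in\C^p$, and set
$$
K_p=\{1\le|x|\le2,\ |\z_0|\le2,\ldots,|\z_{n-p}|\le2\}.
$$
In particular $K_{n+1}$ is a spherical shell. The next criterion is proved in
Section~\ref{formula}.

\begin{prop}\label{criterion}
Let $\psi$ be a $\rho$-homogeneous polynomial section of $E_0$. Let
$v=v_1+\cdots+v_N$, where $v_k$ is an integrable $\rho$-homogeneous $E_k$-valued
$(0,k-1)$-form near $K_p$, and assume that $\nabla_fv=\psi$ there in the sense of
distributions. Suppose that either

\smallskip\noindent
(A) $p=n+1$, and all basis vectors of $E_{n+1}$, if any, have degree at most
$\rho+n$; or

\smallskip\noindent
(B) $p=N\le n$, and near $K_p\setminus H$ the form $v_N$ is $\dbar$ of a smooth form
if $N>1$, and the restriction of a holomorphic section over $\C^{n+1}\setminus H$ if
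$N=1$.

\smallskip\noindent
Then \eqref{q} defines a $\rho$-homogeneous polynomial section $q$ of $E_1$ with
$fq=\psi$.
\end{prop}

Our forms $v$ will be smooth outside the zero set of a tuple $\varphi\not\equiv0$ of
polynomials. Given an open set $\Omega\subset\C^{n+1}$, let $\B_\varphi$ be the
algebra of forms on $\Omega\setminus\{\varphi=0\}$ generated by the $d\bar\z_j$, the
$d\bar\varphi_j/|\varphi|$, and the smooth functions that are bounded near each
point of $\Omega$. We use the same symbol for $E$-valued forms with such
coefficients. The following lemma is essentially in \cite[Section~2]{Sz}, where it
is derived from the Chern-Levine-Nirenberg inequalities.

\begin{lma}\label{integrable}
Every $\xi\in\B_\varphi$ is locally integrable in $\Omega$. If $\dbar\xi$, computed
outside $\{\varphi=0\}$, is also in $\B_\varphi$, then it is $\dbar\xi$ in the sense
of distributions in $\Omega$.
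\end{lma}

\begin{proof}
For the first claim it suffices, after renumbering, to consider $|J|/|P|$, where
$P=\varphi_1\cdots\varphi_k$ and $J\not\equiv0$ is the Jacobian of the map
$\z\mapsto w=(\varphi_1,\ldots,\varphi_k,\z_k,\ldots,\z_n)$. Take $0<c<1/\deg P$.
Then
$$
2|J|/|P|\le|J|^2|P|^{2c-2}+|P|^{-2c}.
$$
By Bezout's theorem the number of points with $J\ne0$ in a fibre of the map is
bounded. Changing variables, we see that the integral of the first term over a
compact set is at most $C\int_{|w|<C}|w_1\cdots w_k|^{2c-2}<\infty$. In suitable
linear coordinates $P$ is monic in $\z_0$, with roots $a_j$, and then the second
term is at most $\sum_j|\z_0-a_j|^{-2c\deg P}$. It is therefore locally integrable by
Fubini's theorem.

For the second claim let $\chi_\epsilon=1-\chi(|\varphi|/\epsilon)$. Then
$\dbar\chi_\epsilon=c_\epsilon\dbar\log|\varphi|$, where the functions $c_\epsilon$
are uniformly bounded and tend to $0$ pointwise. Since
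$\dbar\log|\varphi|\w\xi\in\B_\varphi$, dominated convergence lets us pass to the
limit in
$\dbar(\chi_\epsilon\xi)=\chi_\epsilon\dbar\xi+\dbar\chi_\epsilon\w\xi$.
\end{proof}

\begin{ex}[The Koszul complex]\label{koszul}
Let $E$ be the exterior algebra on generators $e_1,\ldots,e_m$ of degrees $d_j$,
which anticommute with the differentials, and let $f$ be the antiderivation with
$fe_j=f_j$. Given a smooth $\sigma=\sum\sigma_je_j$ outside $Z$ with $f\sigma=1$, put
$$
u=\sum_{k\ge1}u_k,\qquad u_k=\sigma\w(\dbar\sigma)^{k-1}.
$$
Since $f\dbar\sigma=0$ we have $fu_{k+1}=(\dbar\sigma)^k=\dbar u_k$, so
$\nabla_fu=1$ outside $Z$. The standard choice is
\begin{equation}\label{sigma}
\sigma_j=\frac{\bar f_j|\z|^{-2d_j}}{\sum_l|f_l|^2|\z|^{-2d_l}} .
\end{equation}
Then $u$ is $0$-homogeneous. In $\C^{n+1}\setminus\{0\}$ both $\sigma$ and
$\dbar\sigma$ belong to $|f|^{-1}\B_f$, so $u_k\in|f|^{-k}\B_f$. As $u_k=0$ for
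$k>m$, Lemma~\ref{integrable} gives the following.

\smallskip\noindent
$(*)$ \emph{In any open subset of $\C^{n+1}\setminus\{0\}$ where
$|\psi|\lesssim|f|^m$, the form $v=\psi u$ is locally integrable and satisfies
$\nabla_fv=\psi$.}
\end{ex}

\section{Proofs of Theorems~\ref{thmA} and~\ref{thmB}}\label{proofs}

We first translate the definitions of $\nu_\infty$ and $\nu'_\infty$ into
inequalities. Part (a) is the argument of \cite{Hi} and \cite{AG}.

\begin{lma}\label{size}
Let $\ell,\mu\ge0$ be integers and $\phi$ a homogeneous polynomial.

\noindent
(a) If $|\phi|\lesssim|f|^\mu$ outside $H$ and $\ell\ge\mu\nu_\infty$, then
$|\z_0^\ell\phi|\lesssim|f|^\mu$ outside $0$.

\noindent
(b) If $\ell\ge\mu\nu'_\infty$, then $|\z_0^\ell\phi|\lesssim|f|^\mu$ outside
$W\cup\{0\}$.
\end{lma}

\begin{proof}
In (a) we have $\ord_Y(\z_0^\ell\phi)\ge\mu\ord_Yf$ for every $Y$: by the choice of
$\ell$ if $\pi(Y)\subset H$, and by the hypothesis on $\phi$ otherwise. A meromorphic
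function without polar divisor on a normal variety is holomorphic. Hence the
inequality holds locally on $X$, and it descends because $\pi$ is proper. In (b) we
argue in the same way over $\P^n\setminus W$, noting that $\pi(Y)\not\subset W$
implies $\pi(Y)\subset H$.
\end{proof}

When $m>n$ we also need a homogeneous version of the reductions of Northcott and
Rees, \cite{NR}. We state it for $r\times m$ matrices; in this section $r=1$ and
$\det f=f$.

\begin{lma}\label{reduction}
There is an $m\times(n+r-1)$ matrix $A$, whose $j$th row consists of homogeneous
polynomials of degree $d_1-d_j$, such that $\tilde f=fA$ satisfies
$|\det f|\lesssim|\det\tilde f|$ over a neighborhood $V$ of $Z$ in $\P^n$.
\end{lma}

\begin{proof}
Let $f'$ be the matrix with the $M=(n+1)m$ columns $\z_l^{d_1-d_j}f_j$. Consider
the map $(\z,\xi)\mapsto[\xi f'(\z)]$ from $(\P^n\setminus Z)\times\P^{r-1}$ to
$\P^{M-1}$. The closure of its graph is irreducible of dimension $n+r-1$, so the
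part over $Z$ has smaller dimension. Hence $n+r-1$ generic linear forms on $\C^M$
have no common zero on that part. Apply them to the rows of $f'$ to get
$\tilde f=fA$. By compactness, $|\xi f|\le C|\xi\tilde f|$ for all $\xi$ when
$|\z|=1$ and $\z$ is near $Z$. Thus $ff^*\le C^2\tilde f\tilde f^*$, and we take
determinants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Lemma~\ref{size}, $|\psi|\lesssim|f|^\mu$ outside the origin. The Koszul complex
satisfies condition (A) of Proposition~\ref{criterion}, so we only have to produce
$v$. If $m\le n$, it is given by $(*)$.

If $m>n$, we modify $\sigma$ near $Z$. Define $\tilde\sigma$ and $\tilde u$ by the
standard choice for the $n$-tuple $\tilde f$ of Lemma~\ref{reduction}. Replace
$\sigma$ by
\begin{equation}\label{patch}
\theta A\tilde\sigma+(1-\theta)\sigma,
\end{equation}
where $\theta$ is smooth on $\P^n$, supported in $V$, and equal to $1$ near $Z$. Near
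$Z$ the resulting $v=\psi u$ is the image of $\psi\tilde u$ under the holomorphic map
of Koszul complexes induced by $A$. There $|\psi|\lesssim|\tilde f|^n$, so $(*)$,
applied to $\tilde f$, shows that $v$ is locally integrable and that
$\nabla_fv=\psi$ outside the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
No component of $W\subset\P^n$ lies in $H$, so $\dim(W\cap H)\le n-m-1$. Hence $W$
misses a generic $(m-1)$-plane in $H$. Take $p=m$. After a linear change of
coordinates in $\C^n$ this plane is $\{y=0\}$, and then $|x|\le C|y|$ on the cone
$W$. Rescaling $x$, we arrange that
\begin{equation}\label{avoid}
K_p\cap W=\emptyset .
\end{equation}
By Lemma~\ref{size}~(b) and $(*)$, the form $v=\psi u$ is integrable and satisfies
$\nabla_fv=\psi$ near $K_p$.

It remains to check (B). Since $\Phi$ is in the ideal, $\psi=fa$ for some holomorphic
section $a$ of $E_1$ over $\C^{n+1}\setminus H$. By \eqref{avoid}, $u$ is smooth near
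$K_p\setminus H$. If $m=1$, then $v_1=a$ there. If $m>1$, we apply $f$ to the
identity $a\w u_m=0$ and get
$$
v_m=\psi u_m=a\w\dbar u_{m-1}=-\dbar(a\w u_{m-1}).
$$
Thus Proposition~\ref{criterion} applies.
\end{proof}

The section $a$ serves only to verify (B); it does not enter the formula for $q$.

\section{Explicit representation}\label{formula}

We treat $z\in\C^{n+1}$, $|z|<1/2$, as a parameter. Let $\delta$ be contraction with
$2\pi i\sum(\z_j-z_j)\partial/\partial\z_j$, and let
$$
D=f(z)+\delta-\dbar .
$$
The integral of a form means the integral over $\C^{n+1}$ of its component of top
degree. As $\delta\xi$ has no such component, Stokes' theorem gives
\begin{equation}\label{stokes}
\int D\xi=f(z)\int\xi
\end{equation}
for each compactly supported $E$-valued current $\xi$.

Put
$$
s=\frac{1}{2\pi i}\frac{\sum_{j>n-p}\bar\z_j\,d\z_j}{\sum_{j>n-p}\bar\z_j(\z_j-z_j)},
\qquad
g_j=\chi(|\z_j|)+\frac{d\z_j\w\dbar\chi(|\z_j|)}{2\pi i(\z_j-z_j)},
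$$
and $b=\sum_{k\ge0}s\w(\dbar s)^k$. Since $\delta s=1$, we have
$(\delta-\dbar)b=1$ as in Example~\ref{koszul}. Clearly $(\delta-\dbar)g_j=0$. The
forms
$$
\omega=\dbar\chi(|x|)\w g_0\w\cdots\w g_{n-p},\qquad g=b\w\omega
$$
are smooth, supported in $K_p$, and holomorphic in $z$. They satisfy
\begin{equation}\label{cauchy}
(\delta-\dbar)g=\omega,\qquad \int g\,\psi=\psi(z)
\end{equation}
for every polynomial $\psi$. To see the second equality, recall the Cauchy-Szeg\H o
formula, \cite[Section~3.2]{Ru}: integration against $s\w(\dbar s)^{p-1}$ over a
sphere $|x|=t$ reproduces entire functions of $x$ inside that sphere. Average it
with respect to $-\chi'(t)\,dt$, and do the same with the one-variable Cauchy formula
in each of $\z_0,\ldots,\z_{n-p}$.

A \emph{Hefer map} assigns to each basis vector $e$ of $E_k$ a form
$Te=e+T_1e+\cdots+T_ke$, where $T_le$ is an $E_{k-l}$-valued $(l,0)$-form. We require
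$Te$ to be polynomial in $(\z,z)$ and homogeneous of degree $\deg e$, when
$\z_j,z_j,d\z_j$ all have degree $1$. We extend $T$ by
$T(\xi\otimes e)=\xi\w Te$ for $(0,*)$-currents $\xi$, and require that
\begin{equation}\label{hefer}
(f(z)+\delta)T=Tf(\z),\quad\text{or equivalently,}\quad DT=T\nabla_f .
\end{equation}
The $E_j$-valued part of $T$ is denoted $T^j$.

For the Koszul complex we take $T$ to be the algebra homomorphism
$$
e_j\mapsto e_j+h_j,\qquad
h_j=\frac1{2\pi i}\sum_l\Big(\int_0^1\frac{\partial f_j}{\partial\z_l}
\big(z+t(\z-z)\big)dt\Big)d\z_l .
$$
Indeed, $(f(z)+\delta)(e_j+h_j)=f_j(\z)$, and \eqref{hefer} follows by Leibniz' rule.
Other complexes are treated in Lemma~\ref{heferlemma}.

\begin{prop}\label{division}
Let $\psi$ be a polynomial section of $E_0$, and let $v,w$ be $E$-valued
$(0,*)$-currents near $K_p$ with $\nabla_fv=\psi-w$. Then
\begin{equation}\label{div}
\psi(z)=f(z)\int g\w T^1v+\int g\w T^0w-\int\omega\w T^0v .
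\end{equation}
\end{prop}

\begin{proof}
The form $g$ is even, so \eqref{cauchy} and \eqref{hefer} give
$$
D(g\w Tv)=\omega\w Tv+g\,\psi-g\w Tw .
$$
Integrate, use \eqref{stokes} and \eqref{cauchy}, and take the component in $E_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
With $w=0$, formula \eqref{div} reads $\psi=fq-\kappa$, where
\begin{equation}\label{q}
q(z)=\int_{K_p}g\w T^1v
\end{equation}
and $\kappa(z)=\int\omega\w T^0v$. The forms $g$ and $\omega$ are invariant under
$(\z,z)\mapsto(\lambda\z,\lambda z)$, $|\lambda|=1$. Hence $q$ and $\kappa$ are
$\rho$-homogeneous. Being holomorphic near $0$, they are polynomials. We claim that
$\kappa=0$.

In case (A), $\omega=\dbar\chi(|\z|)$ is independent of $z$, and only $v_{n+1}$
contributes to $\kappa$. For a basis vector $e$ of $E_{n+1}$, the coefficient of
$T^0e$ has degree $\deg e-n-1<\rho$. So $\kappa$ is $\rho$-homogeneous and of degree
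less than $\rho$, and therefore zero.

In case (B), $\omega$ has degree at most $n+2-N$ in $d\bar\z$, and $v$ has degree at
most $N-1$. Both must be maximal, so
$$
\kappa=\int\dbar\chi(|x|)\w G\w T^0v_N ,
$$
where $G$ is the product of the $(1,1)$-parts of $g_0,\ldots,g_{n-p}$. The form $G$ is
$\dbar$-closed and supported where $|\z_0|\ge1$, and $T^0$ commutes with $\dbar$. If
$v_N=\dbar\eta$, the integrand is $\dbar$ of $-\dbar\chi(|x|)\w G\w T^0\eta$. If $N=1$
and $v_1$ is the restriction of $a$, it is $\dbar$ of $\chi(|x|)\,G\w T^0a$. Both
forms are smooth with compact support, so $\kappa=0$.
\end{proof}

For the Koszul complex $T\sigma=\sigma+\beta$, and so
$Tu=\sum_{k\ge0}(\sigma+\beta)\w(\dbar\sigma+\dbar\beta)^k$. Collecting the terms that
are linear in the $e_j$ turns \eqref{q} into \eqref{solution}. This completes the
proofs of Theorems~\ref{thmA} and~\ref{thmB}.

\section{Matrices}\label{matrices}

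We need two more constructions: Hefer maps in general, which come from \cite{A4}, and
the forms attached to the Buchsbaum-Rim complex in \cite{A3}.

\begin{lma}\label{heferlemma}
Every graded complex has an explicit Hefer map.
\end{lma}

\begin{proof}
Starting from $T_0=I$ we must solve $\delta T_l=T_{l-1}f(\z)-f(z)T_{l-1}$. For $l=1$
the right side is a function that vanishes at $\z=z$. For $l\ge2$ it has positive
degree in $d\z$, and by induction $\delta$ maps it to
$-f(z)T_{l-2}f(\z)+f(z)T_{l-2}f(\z)=0$. In both cases its value on a basis vector $e$
is a sum of $\delta$-closed forms $\xi_j$, homogeneous of degree $j\ge1$ in
$(\z-z,d\z)$. By Cartan's formula $\delta d_\z\xi_j=2\pi ij\,\xi_j$, so we can take
$T_le=\sum_jd_\z\xi_j/(2\pi ij)$. This preserves the total degree.
\end{proof}

Let $f$ be as in Theorem~\ref{thmC}. Put $E_0=\C^r$, $E_1=\C^m$, and
$$
E_k=\Lambda^{r+k-1}\C^m\otimes\C[t_1,\ldots,t_r]_{k-2},\quad k\ge2,
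$$
where the last factor consists of the homogeneous polynomials of degree $k-2$ in $t$.
For the grading of the complex we let $\deg e_j=d_j$ and $\deg t_i=0$. Thus $E_k=0$
for $k>N$, and the basis vectors of $E_{n+1}$, if any, have degree at most
$d_1+\cdots+d_{n+r}$. Let $\iota_i$ be contraction with the $i$th row of $f$. The maps
are $f$ on $E_1$, $(-1)^{r-1}\iota_r\cdots\iota_1$ on $E_2$, and
$\sum\iota_i\,\partial/\partial t_i$ on $E_k$ for $k\ge3$. They form a complex since
the $\iota_i$ anticommute. The sign is chosen so that on $E_2$-valued $1$-forms the
map is the composition $\iota_r\cdots\iota_1$ of antiderivations.

Let $\sigma$ be a smooth right inverse of $f$ outside $Z$, with columns $\sigma^i$.
Put $S=\sigma^1\w\cdots\w\sigma^r$, $\tau_k=(\sum t_i\dbar\sigma^i)^k/k!$, and
$$
v_1=\sigma\psi,\qquad v_k=S\w\dbar v_1\w\tau_{k-2},\quad k\ge2 .
$$
Each $\iota_i$ annihilates $\dbar\sigma^j$ and $\dbar v_1$. Moreover
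$\iota_r\cdots\iota_1S=1$ and $\sum\iota_iS\w\dbar\sigma^i=\dbar S$. Hence
$fv_{k+1}=\dbar v_k$ for all $k\ge1$, so $\nabla_fv=\psi$ outside $Z$.

\begin{proof}[Proof of Theorem~\ref{thmC}]
The identity $\|\Phi\|^2=\det(FF^*+\Phi\Phi^*)-\det(FF^*)$ and the Cauchy-Binet
formula show that $\|\Phi\|$ is the length of the tuple of those $r\times r$ minors of
$(\Phi\,|\,F)$ that involve $\Phi$. Define $\|\psi\|$ in the same way from
$(\psi\,|\,f)$.

Take $\sigma=B(fB)^{-1}$ with $B=\diag(|\z|^{-2d_j})f^*$; then $v$ is
$\rho$-homogeneous. Let $f_I$ be the $r\times r$ submatrices of $f$, and let $c_I$ be
the functions \eqref{sigma} for the tuple $\varphi=(\det f_I)_I$. From
$\det(fB)=\sum_I\det f_I\det B_I$, and from the derivative of this identity with
respect to the entries of $f$ for fixed $B$, we get
$$
S=\sum_Ic_Ie_I,\qquad \sigma=\sum_Ic_I\adj f_I ,
$$
where $\adj f_I$ is placed in the rows $I$. The entries of $(\adj f_I)\psi$ are minors
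that involve $\psi$, and $c_I$ and $\dbar c_I$ belong to $|\varphi|^{-1}\B_\varphi$.
Thus $v_k\in\B_\varphi$ where $\|\psi\|\lesssim|\varphi|^k$. By
Lemma~\ref{integrable}, the conclusion of $(*)$ holds for $v$ where
$\|\psi\|\lesssim|\det f|^N$.

In case (i), Lemma~\ref{size}~(a), applied to $\det f$ and to each minor that involves
$\phi$, gives $\|\psi\|\lesssim|\det f|^\mu$ outside the origin. Condition (A) holds,
so we are done if $N\le n$. If $N>n$, we use \eqref{patch}. The complex of
$\tilde f=fA$ has length $n$. By multilinearity, the minors of $(\psi\,|\,\tilde f)$
that involve $\psi$ are $\lesssim\|\psi\|\lesssim|\det\tilde f|^n$ over $V$. So the
conclusion of $(*)$ holds there for the form $\tilde v$ attached to $\tilde f$. Near
$Z$ the form $v$ is the image of $\tilde v$ under the map of complexes induced by $A$,
and Proposition~\ref{criterion} applies.

In case (ii) with $N>n$, the set $W$ is empty and we are in case (i). If $N\le n$, we
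take $p=N$ and arrange \eqref{avoid} as before. By Lemma~\ref{size}~(b),
$\|\psi\|\lesssim|\det f|^N$ near $K_p$, so only (B) remains. Write $\psi=fa$ with $a$
holomorphic outside $H$. If $N=1$, then $v_1=a$. If $N>1$, then
$S\w a\w\tau_{N-1}=0$, since it has degree $m+1$ in the $e_j$. Applying
$\sum\iota_i\,\partial/\partial t_i$, as in \cite{A3}, we get
$\dbar(S\w a\w\tau_{N-2})+(-1)^rv_N=0$.
\end{proof}

\section{Examples}\label{exsec}

\begin{ex}
If $Z$ is empty, Theorem~\ref{thmA} is Macaulay's theorem. If no component of $Z$ lies
in $H$, then $Z=W$ and $\nu'_\infty=0$, and Theorem~\ref{thmB} gives Max Noether's
bound $\deg F_jQ_j\le\deg\Phi$, cf.\ \cite[Remark~2]{AG}. In both cases $K$ does not
meet $Z$, so the integrand in \eqref{solution} is smooth.
\end{ex}

\begin{ex}[The projective formula]
Nothing above depends on this example. Let $U$ and $R$ be currents on $\P^n$ with
$\nabla_fU=I-R$, as in \cite[Section~2]{AG}, and suppose that $\deg e\le\rho+n$ in
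$E_0,\ldots,E_{n+1}$. Apply \eqref{div} with $p=n+1$ to the pullbacks of $v=U\psi$ and
$w=R\psi$. The last term vanishes as in case (A). With
$$
\vartheta=\frac{\bar\z\cdot d\z}{2\pi i|\z|^2},\qquad
\alpha=\frac{\bar\z\cdot z}{|\z|^2}+\dbar\vartheta,\qquad
\gamma_j=d\z_j-2\pi i\z_j\vartheta,
$$
we have $g=\vartheta\w\dbar\chi(|\z|)\w\sum_{l\ge0}\alpha^l$. Because of the factor
$\vartheta$ we may replace $d\z$ by the projective forms $\gamma$ in $Te$. Integration
along the lines through $0$ then keeps the terms of degree $0$ in $\z$. A term of $Te$
of polynomial degree $a$ in $\z$ and degree $k$ in $\gamma$ is paired with the
$(n-k,n-k)$-part of $\alpha^l$, which has degree $n-k-l$. The coefficient of $e$ in $v$
or $w$ has degree $\rho-\deg e$, so the condition is $l=\rho+n-\deg e+a$. Hence
$$
\psi(z)=f(z)\int_{\P^n}\widehat T^1U\psi+\int_{\P^n}\widehat T^0R\psi ,
$$
where $\widehat Te$ is $\alpha^{\rho+n-\deg e}$ times $Te$ with $\alpha\z$ and $\gamma$
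substituted for $\z$ and $d\z$. Up to sign conventions this is the division formula of
\cite[Propositions~4.2 and~4.4]{AG}.

This formula also solves \eqref{problem} under the hypotheses of our theorems. For the
standard $\sigma$, the components of $R\psi$ are the limits as $\lambda\to0^+$ of
$\lambda|\varphi|^{2\lambda}\dbar\log|\varphi|^2\w v_k$, $k\le\min(N,n)$, where
$\varphi=\det f$ has its Fubini-Study norm. By Lemma~\ref{integrable} they vanish
wherever $\|\psi\|\lesssim|\varphi|^{\min(N,n)}$. Under the size hypotheses this is all
of $\P^n$, and under the codimension hypotheses it includes $\P^n\setminus W$.

In the latter case two facts from residue theory finish the argument for this
particular kernel. First, $R$ annihilates the image of $f$ where $Z$ has codimension
$N$, \cite[Theorem~1.2]{A3}, so $R\psi$ is supported in $W\cap H$. Second, a
pseudomeromorphic $(0,k)$-current, such as $R_k\psi$, vanishes if it is supported in a
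variety of codimension greater than $k$, \cite[Corollary~2.4]{AW1}. These are the two
facts that the choice \eqref{avoid} makes unnecessary.
\end{ex}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
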